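\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Automorphisms of a $q$-analog of the Fano plane]{A computer-free bound on the order of the automorphism group of a binary $q$-analog of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without a computer, the automorphism group of a binary $q$-analog of the Fano plane is shown to have order at most $21$, and the known bound $2$ is reduced to the exclusion of five explicit groups.
This falls short of a new proof of the bound $2$: for these five groups, the published exhaustive searches are still needed.
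\end{abstract}

\maketitle

\section{Introduction}
A binary $q$-analog of the Fano plane is a set $D$ of $3$-subspaces of $\GF(2)^7$ covering every $2$-subspace exactly once.
Whether such a set exists is still unknown \cite{Kur26}.
Its possible symmetries have been narrowed down by Kiermaier, Kurz and Wassermann.
In what follows, $J_n$ is the unipotent Jordan block of size $n$.

\begin{theorem}[{\cite[Theorem~1]{KKW18}}]\label{thm:kkw}
The group $\Aut(D)$ is trivial or conjugate in $\GL(7,2)$ to the group $G_2=\langle\diag(J_2,J_2,J_2,1)\rangle$ of order $2$.
\end{theorem}

The known proof is mostly computational.
Thomas \cite{Tho87} excluded automorphisms of order $127$.
Braun, Kiermaier and Naki\'c \cite{BKN16} determined the type of an involution by counting, and showed by computer that $\Aut(D)$ is cyclic of order at most $4$.
Of the three groups of order $3$ or $4$ which they left open, one is excluded in \cite{KKW18} by counting.
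The other two took about $29\,000$ CPU-days together.
The preprint \cite{BILR17} on the group $G_2$ starts from Theorem~\ref{thm:kkw} and is not used here.

The aim of this article was a simpler proof of Theorem~\ref{thm:kkw}, and \emph{this aim is reached only in part}.
Once the type of an involution is known, $17$ conjugacy classes of groups of order $4$ or of odd prime order have to be excluded, see \cite{BKN16,HKKW19}.
We exclude twelve of them by hand.
We have no such argument for the following five, where $C_3$, $C_5$ and $C_7$ are the companion matrices of $X^2+X+1$, $X^4+X^3+X^2+X+1$ and $X^3+X+1$.
\begin{enumerate}
\item[(a)] The groups of odd prime order
\[
G_3=\langle\diag(C_3,C_3,C_3,1)\rangle,\quad
G_5=\langle\diag(C_5,1,1,1)\rangle,\quad
G_7=\langle\diag(C_7,C_7,1)\rangle.
\]
\item[(b)] The cyclic group $G_4=\langle\diag(J_3,J_4)\rangle$.
\item[(c)] The four-group $G_{2,2}$ whose generators send $(x_1,\ldots,x_7)$ to
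\[
(x_2,x_1,x_4,x_3,x_5,x_5+x_6,x_7)\quad\text{and}\quad(x_3,x_4,x_1,x_2,x_5,x_6,x_5+x_7).
\]
\end{enumerate}

Our main tool is the known fact that every $5$-subspace contains exactly five blocks \cite{KP15}.
It is applied to $2$-groups in Section~\ref{sect:even}, and to elements of odd order and their normalizers in Section~\ref{sect:odd}.
All statements are consistent with, and most are implied by, Theorem~\ref{thm:kkw}; what we offer are proofs that can be checked by hand.
To our recollection, a talk of Tabak \cite{Tab21} also announces computer-free exclusions of some orders.
We have not seen those arguments and claim no priority over them.

In Section~\ref{sect:full}, the pieces are put together to give the following result, whose proof uses neither a computer nor any result of \cite{BKN16,KKW18}.

\begin{theorem}\label{thm:main}
Let $D$ be a binary $q$-analog of the Fano plane.
\begin{enumerate}
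\item[(i)] The group $\Aut(D)$ is trivial, or conjugate to $G_2$, or it contains a conjugate of one of $G_3$, $G_4$, $G_{2,2}$, $G_5$, $G_7$.
\item[(ii)] The group $\Aut(D)$ has order dividing $16$, or is cyclic of order $3$, $5$, $7$, $9$, $14$, $15$ or $21$, or is dihedral of order $6$ or $18$.
In particular, $\#\Aut(D)\le 21$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}
From now on, $V=\GF(2)^7$ and $D$ is a binary $q$-analog of the Fano plane on $V$.

\subsection{Subspaces and blocks}
Subspaces of dimension $1$, $2$, $3$ and $6$ are called \emph{points}, \emph{lines}, \emph{planes} and \emph{hyperplanes}.
A point is identified with its nonzero vector, and the members of $D$ are called \emph{blocks}.
The space $V$ has $2667$ lines and $11811$ planes, so there are $2667/7=381$ blocks.
Since two blocks never share a line, a $4$-subspace contains at most one block.
The next numbers are well known, see \cite{KP15,Kur26}.

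\begin{lemma}\label{lem:count}
A hyperplane contains $45$ blocks, and each of its points lies on $5$ of them.
A $5$-subspace contains $5$ blocks.
\end{lemma}

\begin{proof}
The $63$ lines through a point $P$ are distributed over $21$ blocks.
If $x$ of these lie in a hyperplane $H\ge P$, counting the lines of $H$ through $P$ gives $3x+(21-x)=31$.
So $x=5$, and $H$ contains $63\cdot5/7=45$ blocks.
If $y$ of them lie in a $5$-subspace $S\le H$, counting their points in $S$ gives $7y+3(45-y)=31\cdot5$.
So $y=5$.
\end{proof}

We call a point an \emph{apex} of a $5$-subspace $S$ if it lies on at least four of the blocks in $S$.
This is a relaxation of the focal points of Kiermaier \cite{Kie22}.

\begin{lemma}\label{lem:apex}
A $5$-subspace $S$ has at most one apex.
If $c$ is a point of a plane $F\le S$, and for all $x\in S\setminus F$ the block through $\langle c,x\rangle$ lies in $S$, then $c$ is an apex of $S$.
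\end{lemma}

\begin{proof}
Two apexes would lie on at least three common blocks.
For the second claim, $S\setminus F$ has $24$ points, and a block through $c$ contains at most six of them.
\end{proof}

\subsection{Group actions}
The group $\Aut(D)$ is the stabilizer of $D$ in $\GL(7,2)$, which has order $2^{21}\cdot3^4\cdot5\cdot7^2\cdot31\cdot127$.
Its elements are called \emph{automorphisms}.
All centralizers and normalizers are taken in $\Aut(D)$.
We frequently use that an automorphism leaving a line invariant also leaves the block through it invariant.

Besides the theorems of Sylow and Maschke, we need two theorems of Burnside on a finite group $G$, see \cite{Isa08}.
If a Sylow $p$-subgroup of $G$ is central in its normalizer, then it has a normal complement in $G$.
If $\#G$ has at most two prime divisors, then $G$ is solvable.

\section{Automorphism groups of order $2^r$}\label{sect:even}
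The first part of the following lemma, with its counting argument, is due to \cite{BKN16}.

\begin{lemma}\label{lem:inv}
Let $\sigma\in\Aut(D)$ be an involution, $N=\sigma+1$, $K=\ker N$ and $I=\im N\le K$.
\begin{enumerate}
\item[(i)] We have $\dim K=4$ and $\dim I=3$, so $\langle\sigma\rangle$ is conjugate to $G_2$.
Exactly one block lies in $K$.
\item[(ii)] Let $c$ be a point of $I$ and $S=N^{-1}(\langle c\rangle)$.
For every $x\in S\setminus I$, the block through $\langle c,x\rangle$ lies in $S$.
In particular, $c$ is the apex of the $5$-subspace $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N^2=0$, we have $k=\dim K\in\{4,5,6\}$.
For the same reason, an invariant block $B\not\le K$ meets $K$ in a line, and $N(B)$ is a point of that line.

(i) Each $x\notin K$ lies in exactly one invariant block, namely the block through the invariant line $\langle x,Nx\rangle$.
So there are $(2^7-2^k)/4$ invariant blocks not contained in $K$, and each of them covers one line of $K$.
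The other lines of $K$ lie in blocks contained in $K$, so their number is divisible by $7$.
For $k=4,5,6$ this number is $35-28=7$, $155-24=131$ and $651-16=635$.
Hence $k=4$, and $K$ contains one block.

(ii) The line $\langle c,x\rangle$ is invariant, and so is its block $B$.
We may assume $B\not\le K$ and have to show $N(B)=\langle c\rangle$.
If $x\notin K$, then $Nx=c$.
If $x\in K\setminus I$, then $N(B)\le B\cap K\cap I=\langle c,x\rangle\cap I=\langle c\rangle$.
\end{proof}

In \cite{BKN16}, seven classes of four-groups are treated by computer.
The next lemma disposes of six of them.

\begin{lemma}\label{lem:klein}
Let $E=\{1,\sigma_1,\sigma_2,\sigma_3\}\le\Aut(D)$ be a four-group.
Then $\nu=1+\sigma_1+\sigma_2+\sigma_3$ has rank $1$, and $E$ is conjugate to $G_{2,2}$.
\end{lemma}

\begin{proof}
Put $N_i=\sigma_i+1$ and $K_i=\ker N_i$, and let $F$ be the fixed space of $E$.
For $i\ne j$ we have $F=K_i\cap K_j$ and $\nu=N_iN_j=N_1+N_2+N_3$.

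\emph{Step 1: $\dim F=3$.}
As $N_2$ acts on $K_1$ with square zero, $\dim F\ge2$.
Suppose that $\dim F=2$, so that $N_2(K_1)=F$.
The unique block in $K_1$ is $\sigma_2$-invariant and has codimension $1$ in $K_1$, so it contains $N_2(K_1)=F$.
By symmetry, the block in $K_2$ contains $F$ as well.
Then these blocks coincide and lie in the line $F$, which is absurd.

Suppose that $\dim F=4$, and take $x\notin F$.
By Lemma~\ref{lem:inv}(ii), both $N_1x$ and $N_2x$ are the apex of $F+\langle x\rangle$.
So $\sigma_1x=\sigma_2x$, giving the contradiction $x\in K_3=F$.

\emph{Step 2: $\nu\ne0$.}
Suppose that $\nu=0$.
Then $\im N_i=F$ for all $i$.
We regard $N_i$ as a map from the $4$-dimensional space $U=V/F$ onto $F$, whose kernel is a point $k_i$.
Both $N_1k_2$ and $N_2k_1$ are the apex of $K_1+K_2$, so they equal the same point $c_0$.
From $N_3=N_1+N_2$ we get $k_3=k_1+k_2$ and $N_ik_j=c_0$ for all $i\ne j$.

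Fix a line $L\le F$ not through $c_0$, and let
\[
\ell=\{x\in U : N_1x\in L\text{ and }N_2x\in L\}.
\]
This subspace has codimension at most $2$ and contains no point of the line $\langle k_1,k_2\rangle$, so it is a line.
Its preimage $S$ in $V$ is a $5$-subspace.
We show that each of the three points $c\in F\setminus L$ with $c\ne c_0$ is an apex of $S$, contradicting Lemma~\ref{lem:apex}.

Consider the lines $\ell_i=\{x\in U: N_ix\in\langle c\rangle\}$.
A common point of $\ell$ and $\ell_i$ is annihilated by $N_i$, but $k_i\notin\ell$.
For a common point $x$ of two of the $\ell_i$, the vectors $N_1x,N_2x,N_3x$ lie in $\langle c\rangle$ and have sum zero.
So one of them vanishes, $x$ is one of the $k_j$, and $c_0=c$, which is false.
Thus $\ell,\ell_1,\ell_2,\ell_3$ cover $12$ points of $U$.
The other three points have sum zero and form a line $\ell'$.

Now let $x\in S\setminus F$, and let $B$ be the block through $\langle c,x\rangle$.
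If $(B+F)/F$ contained a point of $\ell_i$, it would be contained in $\ell_i$ by Lemma~\ref{lem:inv}(ii), although it contains the point $x+F$ of $\ell$.
So the subspace $(B+F)/F$ lies in $\ell\cup\ell'$, and therefore in $\ell$.
Hence $B\le S$, and $c$ is an apex of $S$.

\emph{Step 3.}
The element $\nu$ spans the unique minimal ideal of $\GF(2)[E]$.
So a vector outside $\ker\nu$ generates a regular submodule of $V$.
As group algebras are self-injective, it has an invariant complement $X$, of dimension $3$.
There is no room for a regular submodule in $X$, so $\nu(X)=0$ and $\nu$ has rank $1$.

On the regular module, each $N_i$ has rank $2$ and the fixed space is a point.
So each $N_i$ has rank $1$ on $X$, and $X\cap F$ is a line.
For $v\in X\setminus F$, the three vectors $N_iv\in X\cap F$ are nonzero with sum zero.
Hence $v,N_1v,N_2v$ is a basis of $X$, and $E$ takes the form $G_{2,2}$.
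\end{proof}

\begin{lemma}\label{lem:cent}
Every cyclic subgroup of order $4$ of $\Aut(D)$ is conjugate to $G_4$.
The centralizer of an involution $\sigma$ acts on the plane $I=\im(\sigma+1)$ with kernel $\langle\sigma\rangle$.
Consequently, a $2$-subgroup of $\Aut(D)$ has order at most $16$, and at most $8$ if it is abelian.
\end{lemma}

\begin{proof}
If $g$ has order $4$, then $(g+1)^4=0$, and $(g+1)^2$ has rank $3$ by Lemma~\ref{lem:inv}.
This forces the Jordan form $\diag(J_3,J_4)$.
In particular $(g+1)^3\ne0$, so $g$ acts nontrivially on $\im(g^2+1)$.

Let $Z$ be the kernel in question and $K=\ker(\sigma+1)$.
The group $Z$ acts trivially on $I$, on $K/I$ and on $V/K\cong I$, so it is a $2$-group.
An involution $\tau\ne\sigma$ in $Z$ would give $(\tau+1)(\sigma+1)=0$, contrary to Lemma~\ref{lem:klein}.
So an element of order $4$ in $Z$ would have square $\sigma$, and would act nontrivially on $I$.
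Hence $Z=\langle\sigma\rangle$.
For the last claim, choose a central involution and note that the Sylow $2$-subgroups of $\GL(3,2)$ are dihedral of order $8$.
\end{proof}

\section{Automorphisms of odd order}\label{sect:odd}
In this section, $g$ is an automorphism of odd prime order $p$.
Then $V=W\oplus F$ with $W=\im(g+1)$ and $F=\ker(g+1)$.
For $p=3,5,7,31,127$, the irreducible constituents of $W$ have dimension $2,4,3,5,7$, respectively.

For $p=3$, the restrictions on $\dim F$ in the next two lemmas are due to \cite{KKW18}.
The first proof follows their idea.
The second one counts the blocks in a $5$-subspace instead of those through a point.

\begin{lemma}\label{lem:fix}
We have $\dim F\in\{0,1,3\}$. In particular, $p\ne31$.
\end{lemma}

\begin{proof}
Clearly $\dim F\le5$.
The block through a line of $F$ is invariant.
An element of $\GL(3,2)$ fixing a line pointwise has order at most $2$, so this block lies in $F$.
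Thus the blocks in $F$ cover all lines of $F$.
But a subspace of dimension $2$, $4$ or $5$ has $1$, $35$ or $155$ lines and contains at most $0$, $1$ or $5$ blocks.
\end{proof}

\begin{lemma}\label{lem:3}
If $p=3$, then $\dim F=1$, so $\langle g\rangle$ is conjugate to $G_3$, and $g$ commutes with no involution of $\Aut(D)$.
Every $3$-subgroup of $\Aut(D)$ is cyclic of order at most $9$.
\end{lemma}

\begin{proof}
The dimension of $F$ is odd.
Suppose that it is $3$.
Then $W\cong\GF(4)^2$ has five invariant lines and no invariant plane.
For each of the seven points $P$ of $F$, at least one of the five blocks in $W+P$ is invariant.
It meets $W$ in an invariant line, and together with $W$ it spans $W+P$.
So seven distinct blocks pass through the five invariant lines, a contradiction.

If $g$ commuted with an involution, it would act on the spaces $I$ and $K/I$ of Lemma~\ref{lem:inv}.
Both have odd dimension, which would give $\dim F\ge2$.

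A $3$-subgroup $R$ fixes a point $P$ and acts semiregularly on the other $126$ points, so $\#R\le9$.
Suppose that $R$ is not cyclic, and let $x\in V$.
For each of the five nontrivial subgroups $Q\le R$, the vector $\sum_{h\in Q}hx$ is fixed by $Q$ and hence lies in $P$.
These five vectors add up to $x$, giving the contradiction $V=P$.
\end{proof}

\begin{lemma}\label{lem:5}
If $p=5$, then $\langle g\rangle$ is conjugate to $G_5$, and its normalizer is cyclic of order $5$ or $15$.
\end{lemma}

\begin{proof}
The first claim follows from Sylow's theorem.
We identify $W$ with $\GF(16)$, so that $\langle g\rangle$ acts as the group of fifth roots of unity.
The normalizer preserves $W$ and $F$.
By Lemmas~\ref{lem:inv} and~\ref{lem:fix}, none of its elements of prime order is trivial on $W$.
So it embeds into $\GammaL(1,16)$, and it suffices to show that its order is odd.

The involutions of $\GammaL(1,16)$ are the maps $x\mapsto\beta x^4$ with $\beta^5=1$.
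So a normalizer of even order contains an involution $\sigma$ acting on $W$ as $x\mapsto x^4$.
It fixes seven lines of $W$, namely $\GF(4)$ and the six lines $\langle x,x^4\rangle$.
Since $\sigma$ inverts $g$, no two of them are in the same $\langle g\rangle$-orbit.
Hence $\sigma$ fixes each of the seven $\langle g\rangle$-orbits on the $35$ lines of $W$.

For a point $P$ of $F$, the space $W+P$ has no $g$-invariant plane, so its five blocks form a single orbit.
They cannot all lie in $W$, so they meet $W$ in an orbit of lines.
Thus $\sigma$ permutes these blocks, and fixes $W+P$ and $P$.
So $\sigma$ is trivial on $F$, and $\sigma+1$ has rank $2$.
This contradicts Lemma~\ref{lem:inv}.
\end{proof}

\begin{lemma}\label{lem:7}
If $p=7$, then $\langle g\rangle$ is conjugate to $G_7$, and its normalizer is cyclic of order $7$, $14$ or $21$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fix}, $\dim W=6$.
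The number of invariant blocks is congruent to $381\equiv3\pmod 7$.
If the two constituents of $W$ were not isomorphic, there would be only two invariant planes.
So $W\cong\GF(8)^2$ with $g$ acting as a scalar, and exactly three of the nine invariant planes are blocks.
We may write $W=U\otimes\GF(8)$ with $U=\GF(2)^2$, such that these blocks are $u\otimes\GF(8)$ for the three points $u$ of $U$.
Their points are the $21$ tensors of rank $1$.

The normalizer acts faithfully and semilinearly on $W$ and permutes the three blocks.
So it equals $\langle g\rangle A$ with $A\le\GL(U)\times\langle\varphi\rangle$, where $\varphi$ is the Frobenius map of $\GF(8)$.
If $A\not\le\GL(U)$, then $A$ contains an element $(h,\varphi)$ of order $3$.
A normal basis of $\GF(8)$ splits $W$ into three summands which this element permutes cyclically.
So it fixes a line pointwise, contrary to Lemma~\ref{lem:3}.
Hence the normalizer is $\langle g\rangle\times A$ with $A\le\GL(U)\cong S_3$, and it remains to exclude $A=\GL(U)$.

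Suppose that $A=\GL(U)$, and let $\mathcal B$ be the set of the other $42$ blocks in $W$.
The elements of order $3$ in $A$ have no invariant plane in $W$.
The fixed space in $W$ of an involution in $A$ is a block $u\otimes\GF(8)$, which shares a line with every invariant plane in $W$.
So $\langle g\rangle\times A$ acts regularly on $\mathcal B$.
By Lemma~\ref{lem:count}, each $B\in\mathcal B$ therefore contains exactly $21\cdot4/42=2$ tensors of rank $1$.
Let $L_B$ be the line joining them.
Its third point has rank $2$.

For a line $T\le\GF(8)$ and a point $u$ of $U$, the $5$-subspace $S=U\otimes T+u\otimes\GF(8)$ contains four blocks $B\in\mathcal B$.
This gives $7\cdot3\cdot4=84$ triples $(T,u,B)$.
Any two distinct tensors of rank $2$ in $U\otimes T$ have the form $x,hx$ with $1\neq h\in\GL(U)$.
They span an $h$-invariant line, so they do not both lie in $B$.
As $B\cap(U\otimes T)$ has dimension at least $2$, it must be $L_B$.
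The point of rank $2$ on $L_B$ determines $T$, and then $S=B+U\otimes T$ determines $u$.
So there are at most $42$ triples, a contradiction.
\end{proof}

The last lemma of this section is due to Thomas \cite{Tho87}.
We include a verification that can be followed by hand.

\begin{lemma}\label{lem:127}
We have $p\ne127$.
\end{lemma}

\begin{proof}
Otherwise we may take $V=\GF(128)$, with $g$ the multiplication by a root $\alpha$ of $X^7+X+1$.
There are $21$ orbits of lines and $93$ orbits of planes.
We give the labels $a_0$, $b_0$, $c_0$ to the orbits of the lines $\{1,\alpha,\alpha^7\}$, $\{1,\alpha^5,\alpha^{54}\}$, $\{1,\alpha^9,\alpha^{90}\}$, and let squaring raise the index by $1$ modulo $7$.
The label of $\langle\alpha^r,\alpha^s\rangle$ is determined by $\pm(r-s)$ modulo $127$:
\[
\begin{array}{c|ccc}
i&a_i&b_i&c_i\\\hline
0&1,6,7&5,49,54&9,37,46\\
1&2,12,14&10,19,29&18,35,53\\
2&4,24,28&20,38,58&21,36,57\\
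3&8,48,56&11,40,51&13,42,55\\
4&15,16,31&22,25,47&17,26,43\\
5&30,32,62&33,44,50&34,41,52\\
6&3,60,63&27,39,61&23,45,59
\end{array}
\]
A plane carries seven labels.
Its \emph{type} counts the letters $a,b,c$ among them, and its \emph{weight} is the sum of the seven indices modulo $7$.
Both are invariant under squaring.
Here are $13$ planes through $\{1,\alpha,\alpha^7\}$, given by the exponents of their other four points.
\[
\begin{array}{c|l|lll|c|c}
&\text{exponents}&a&b&c&\text{type}&\text{weight}\\\hline
E_1&9,21,57,90&0,1,3&2,5&0,2&322&6\\
E_2&39,59,100,104&0,2,5&2,6&5,6&322&5\\
E_3&22,38,47,58&0,4&2,3,4&0,2&232&1\\
E_4&11,35,87,109&0,2&1,3,4&1,5&232&2\\
E_5&33,77,98,117&0,5&1,3,5&2,4&232&6\\
E_6&37,46,69,107&0,5&2,6&0,2,6&223&0\\
E_7&10,70,91,108&0,6&1,2&0,2,4&223&1\\
E_8&5,19,29,54&0,1,2&0,1,4&1&331&2\\
E_9&17,43,113,115&0,1,4&1&2,3,4&313&1\\
E_{10}&18,44,53,94&0&3,5&0,1,4,5&124&4\\
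E_{11}&2,8,14,56&0,0,0,1,3&0&3&511&0\\
E_{12}&40,51,84,101&0&3,5,5,5,6&4&151&0\\
E_{13}&41,52,75,93&0&3&1,5,5,5,6&115&4
\end{array}
\]
No two rows agree in both type and weight, so the shifts of these planes under squaring represent $91$ orbits.
The other two orbits are fixed by squaring, so each of them involves a single letter.

The design consists of three orbits which together carry every label exactly once.
If one of them involved a single letter, the other two would miss that letter, and all three would be outside the table.
So all three are shifts of planes among $E_1,\ldots,E_{10}$.
Their types add up to $777$, which leaves
\[
322+232+223,\quad 313+232+232,\quad 331+223+223,\quad 124+331+322.
\]
Their weights add up to $0$, which leaves $(E_1,E_3,E_6)$, $(E_2,E_3,E_7)$ and $(E_2,E_4,E_6)$.
We may assume that the first plane is not shifted.

In the first case, the $a$-labels force $E_3$ to be shifted by $5$, and $b_2$ occurs twice.
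In the second case, the shift of $E_7$ must carry $a_3,a_4$, and no shift of $E_3$ carries $a_1,a_6$.
In the third case, the $a$-labels force $E_4$ to be shifted by $1$ or $4$, and $b_2$ or $c_5$ occurs twice.
\end{proof}

\section{The full automorphism group}\label{sect:full}
One more lemma is needed to control the interplay between even and odd orders.

\begin{lemma}\label{lem:mixed}
Let $M\ne1$ be an elementary abelian $2$-subgroup of $\Aut(D)$, normalized by an automorphism $g$ of odd prime order $p$.
Then $p=7$ and $\#M=2$.
\end{lemma}

\begin{proof}
We know that $p\in\{3,5,7\}$ and $\#M\le8$.
If $g$ centralizes $M$, the claim follows from Lemmas~\ref{lem:3}, \ref{lem:5} and~\ref{lem:7}.
So suppose that it does not.
Then $p$ divides $\#\GL(3,2)=168$.

Let $p=3$.
Since $g$ centralizes no involution, $\#M=4$.
Then $g$ commutes with the map $\nu$ of Lemma~\ref{lem:klein}.
It acts trivially on the $1$-dimensional spaces $\im\nu$ and $V/\ker\nu$, and $\im\nu\le\ker\nu$.
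So its fixed space has dimension at least $2$, contrary to Lemma~\ref{lem:3}.

Let $p=7$.
Then $\#M=8$, and $g$ acts irreducibly on $M$.
Let $\mathfrak m$ be the augmentation ideal of $\GF(8)[M]$.
Its elements have square zero.
As $\mathfrak m/\mathfrak m^2\cong M\otimes\GF(8)$, it is generated by three eigenvectors for the conjugation with $g$, whose eigenvalues are permuted cyclically by squaring.
By Lemma~\ref{lem:klein}, $\mathfrak m^2$ does not annihilate $V\otimes\GF(8)$.
So there are two of these generators $x,y$, with eigenvalues $\zeta,\zeta^2\ne1$, and an eigenvector $v$ of $g$ such that $xyv\ne0$.
Now $v,xv,yv,xyv$ are eigenvectors of $g$ with eigenvalues of the form $\lambda,\lambda\zeta,\lambda\zeta^2,\lambda\zeta^3$.
By Lemma~\ref{lem:7}, the eigenvalues of $g$ are $1,\beta,\beta^2,\beta^4$ for some $\beta$ of order $7$.
But $\{0,1,2,4\}$ is not an arithmetic progression modulo $7$, since every nonzero difference occurs only twice.
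\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\Aut(D)$ be nontrivial.

(i) If $\#G=2$, apply Lemma~\ref{lem:inv}.
Otherwise $G$ has a subgroup of order $4$ or of odd prime order.
Lemmas~\ref{lem:klein} and~\ref{lem:cent} cover the first case, and Lemmas~\ref{lem:fix}--\ref{lem:127} the second.

(ii) By Sections~\ref{sect:even} and~\ref{sect:odd}, $\#G$ divides $2^4\cdot3^2\cdot5\cdot7$, and the subgroups of order $5$ and $7$ have abelian normalizers.
By Burnside's theorems, $G$ has a solvable normal subgroup $H$ of order $2^i3^j$ and of index dividing $35$.
The quotient $G/H$ is cyclic.
So $G$ is solvable, and a minimal normal subgroup $M$ is elementary abelian.

If $\#M\in\{5,7\}$, the claim follows from Lemmas~\ref{lem:5} and~\ref{lem:7}.

Let $M$ be a $3$-group.
By Lemma~\ref{lem:3}, $\#M=3$, and its centralizer $C$ has odd order and index at most $2$.
The normal subgroup $H\cap C$ is cyclic of order $3$ or $9$, and $C/(H\cap C)$ is cyclic of order dividing $35$.
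So $H\cap C$ is central in $C$, and $C$ is abelian.
If $5$ or $7$ divides $\#C$, then $G$ has a normal subgroup of that order, and we are in the previous case.
Otherwise $C$ is cyclic of order $3$ or $9$, and $G$ equals $C$ or is dihedral of order $2\cdot\#C$.

Let $M$ be a $2$-group.
If $G$ is a $2$-group, apply Lemma~\ref{lem:cent}.
Otherwise, Lemma~\ref{lem:mixed} shows that $\#M=2$ and that $H$ is a $2$-group of index $7$.
By Lemma~\ref{lem:cent}, $G/M$ acts faithfully on a plane, and it does so irreducibly because $7$ divides its order.
The fixed space of the normal $2$-subgroup $H/M$ is nonzero and invariant, so it is the whole plane.
Hence $H=M$, and $G$ is cyclic of order $14$.
\end{proof}

\section{The remaining computations}
From Theorem~\ref{thm:main}(i) we obtain:

\begin{corollary}
Theorem~\ref{thm:kkw} is equivalent to the statement that no binary $q$-analog of the Fano plane is invariant under $G_3$, $G_4$, $G_{2,2}$, $G_5$ or $G_7$.
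\end{corollary}

This statement is not proved here.
It is known from the computer searches in \cite{BKN16} for $G_{2,2}$, $G_5$ and $G_7$, and from those in \cite[Section~4]{KKW18} for $G_3$ (called $G_{3,1}$ there) and $G_4$.
The machine enumeration of subgroups of $\GL(7,2)$ and the searches for all other groups can be dropped from the proof of Theorem~\ref{thm:kkw}.
The two large searches, of about $23\,600$ CPU-days for $G_3$ and $5500$ CPU-days for $G_4$, have not been replaced, and they remain its main difficulty.

\begin{thebibliography}{10}
\bibitem{BILR17} J.~Bamberg, F.~Ihringer, J.~Lansdown and G.~Royle, \emph{The binary $q$-analogue of the Fano plane has a trivial automorphism group}, preprint, arXiv:1709.05145.
\bibitem{BKN16} M.~Braun, M.~Kiermaier and A.~Naki\'c, \emph{On the automorphism group of a binary $q$-analog of the Fano plane}, European J. Combin. \textbf{51} (2016), 443--457.
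\bibitem{HKKW19} D.~Heinlein, M.~Kiermaier, S.~Kurz and A.~Wassermann, \emph{A subspace code of size $333$ in the setting of a binary $q$-analog of the Fano plane}, arXiv:1708.06224.
\bibitem{Isa08} I.~M.~Isaacs, \emph{Finite Group Theory}, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.
\bibitem{Kie22} M.~Kiermaier, \emph{On $\alpha$-points of $q$-analogs of the Fano plane}, arXiv:2105.00365.
\bibitem{KKW18} M.~Kiermaier, S.~Kurz and A.~Wassermann, \emph{The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two}, Des. Codes Cryptogr. \textbf{86} (2018), 239--250; arXiv:1605.03853.
\bibitem{KP15} M.~Kiermaier and M.~O.~Pav\v{c}evi\'c, \emph{Intersection numbers for subspace designs}, arXiv:1405.6110.
\bibitem{Kur26} S.~Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, preprint, arXiv:2611.30333.
\bibitem{Tab21} K.~Tabak, \emph{On automorphisms of a binary Fano plane}, talk at Combinatorial Designs and Codes, Rijeka, July 2021.
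\bibitem{Tho87} S.~Thomas, \emph{Designs over finite fields}, Geom. Dedicata \textbf{24} (1987), 237--242.
\end{thebibliography}

\end{document}
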